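\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{result}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[Complex structures, congruences and a Lie bracket]
{Invariant complex structures,\\ shear-free congruences and a Lie bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderbank and Pedersen showed that an invariant antiselfdual almost complex
structure on a conformal $4$-manifold with symmetry is integrable exactly when
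it induces a shear-free geodesic congruence on the quotient Weyl space. They
also expressed its K\"ahler-Weyl connection through the divergence and twist
of the congruence. We give a short, self-contained proof of both statements.
The first is read off from one Lie bracket, and the second from the exterior
derivative of the K\"ahler form. No connection on the $4$-manifold has to be
compared with a connection on the quotient. The same two calculations give
Calderbank's extension of the result to conformal submersions.
\end{abstract}
\maketitle

\section{Introduction}

Many explicit selfdual $4$-manifolds are built from data in three dimensions.
The reason is a construction of Jones and Tod~\cite{JT}: the orbit space $B$
of a conformal vector field $K$ on an oriented conformal $4$-manifold $M$
carries a natural Weyl connection $D^B$, which is Einstein-Weyl when $M$ is
selfdual. In the best known examples $M$ also has a complex structure
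preserved by $K$. This is so for the scalar-flat K\"ahler metrics of
LeBrun~\cite{LeBrun}, whose quotients were studied by Tod~\cite{Tod}, and for
the hypercomplex structures of~\cite{CTV,GT}. Calderbank and
Pedersen~\cite[Theorem~4.2]{CP} found what such a complex structure becomes on
$B$ in general, with no hypothesis on the curvature of $M$. In words, their
result is the following; the precise statement is Theorem~\ref{main}.

\begin{result}
An invariant antiselfdual almost complex structure $J$ on $M$ is integrable if
and only if the curves on $B$ tangent to $JK$ form a shear-free geodesic
congruence. The Weyl connection preserving $J$ is then given explicitly by the
divergence and twist of this congruence.
\end{result}

The proof in~\cite{CP} starts from Vaisman's theorem~\cite{Vaisman} that an
integrable $J$ is parallel for some Weyl connection $D$. It finds the shape of
$D$ by decomposing $DK$, and then expands $DJ$ in terms of $D^B$. The simplest
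earlier proof known to us is that of Calderbank~\cite[\S4]{Calderbank}, who
follows a method of Gauduchon. There the antiselfdual $2$-forms on $M$ are
identified with the pullback of $TB$, a Weyl connection $D^{sd}$ on $M$ is
shown to correspond to $D^B$ under this identification, and the theorem is
deduced from this. The proof given here is simpler in three respects.
\begin{enumerate}
\item Covariant derivatives on $M$ are never expressed in terms of those on
$B$. This step, on which both earlier proofs rest, is replaced by the
naturality of the Lie bracket and of $d$.
\item Both directions of the equivalence come from one formula,
\eqref{bracket}, which involves no connection on $M$. In particular the
equivalence does not depend on Vaisman's theorem.
\item The shape of $D$ need not be found in advance: a second formula,
\eqref{lee}, produces it.
\end{enumerate}

We start in section~\ref{four} with the standard bracket test for
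integrability, and with Vaisman's description of $D$ by the Lee form, which we
prove for completeness. In section~\ref{three} we write the shear-free
geodesic condition in terms of brackets, and the twist and divergence in terms
of exterior derivatives. The theorem is proved in section~\ref{quot}. In
section~\ref{subm} we check that the argument also works for the conformal
submersions of~\cite{Calderbank}, and in section~\ref{ex} we illustrate the
formula for $D$ with three familiar metrics.

The results are those of~\cite{CP,Calderbank}, and the tools are classical.
The link between shear-free congruences and involutive null planes comes from
relativity (see~\cite{Trautman}). Null planes on $M$ and their images on $B$
underlie the twistor theory of~\cite{Hitchin,JT}, and Pantilie and
Wood~\cite{PW} and Loubeau and Pantilie~\cite{LP} have used them to recast
Calderbank's submersions as twistorial maps. Testing integrability directly
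and then differentiating the K\"ahler form is how LeBrun~\cite{LeBrun}
verifies his Ansatz. Our point is that this elementary plan, carried out in a
null frame, gives the general theorem with almost no calculation. Gauduchon's
method also yields the relation between selfduality and the Einstein-Weyl
equation. That is a separate result, which we neither use nor reprove.

\section{Null planes and K\"ahler-Weyl geometry}\label{four}

We describe a conformal structure by a representative metric, since the
problem will supply a preferred one.

\begin{conv}
The metric $g=\ip{\cdot\,,\cdot}$ is extended complex bilinearly and is used
to identify vectors with $1$-forms. Its Levi-Civita connection is $\nabla^g$.
The \emph{Weyl connections} are the connections $D=\nabla^g+\gamma$, where
$\gamma$ is a real $1$-form and the notation means
\begin{equation}\label{weyl}
D_XY=\nabla^g_XY+\gamma(X)Y+\gamma(Y)X-\ip{X,Y}\gamma.
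\end{equation}
They are torsion-free and satisfy $Dg=-2\gamma\otimes g$. An orthogonal almost
complex structure $J$ has \emph{K\"ahler form} $\Omega=\ip{J\cdot\,,\cdot}$.
It is \emph{integrable} if its $-i$ eigenbundle $T^{0,1}$ is closed under Lie
brackets. A Weyl connection with $DJ=0$ is called \emph{K\"ahler-Weyl}.
\end{conv}

Let $J$ be an orthogonal almost complex structure on a $4$-manifold, and let
$U,V$ be a local frame of $T^{0,1}$. This bundle is null and of rank two, so
it is its own orthogonal complement. Therefore
\begin{equation}\label{test}
J\text{ is integrable}\quad\Longleftrightarrow\quad
\ip{[U,V],V}=0=\ip{[U,V],U}.
\end{equation}
The equivalence in the main theorem uses nothing else from this section. For
the formula for $D$ we need one more classical fact.

\begin{prop}[\cite{Vaisman}]\label{KW}
Let $J$ be an integrable orthogonal almost complex structure on a
$4$-manifold. Then $D=\nabla^g+\gamma$ is K\"ahler-Weyl if and only if
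$d\Omega+2\gamma\wedge\Omega=0$, and exactly one $1$-form $\gamma$ satisfies
this equation.
\end{prop}
\begin{proof}
The last claim holds because $\gamma\mapsto\gamma\wedge\Omega$ is an
isomorphism from $1$-forms to $3$-forms. Put $A(X,Y,W)=\ip{(D_XJ)Y,W}$. Then
$A=D\Omega+2\gamma\otimes\Omega$, so the cyclic sum of $A$ is
$d\Omega+2\gamma\wedge\Omega$. This vanishes if $DJ=0$.

Suppose conversely that the cyclic sum vanishes. As $D_XJ$ is skew and
anticommutes with $J$, the $2$-form $A(X,\cdot\,,\cdot)$ has no $(1,1)$ part.
Since $A$ is real, it is enough to show that $A(X,U,V)=-2i\ip{D_XU,V}$ is zero
for all complex $X$. For $X$ of type $(1,0)$, it is the only surviving term of
the cyclic sum. For $X=U$ and $X=V$, the nullity of $T^{0,1}$ gives
$\ip{D_XU,V}=-\ip{[U,V],X}$, which is zero by~\eqref{test}.
\end{proof}

\section{Shear-free geodesic congruences and Lie brackets}\label{three}

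Let $(B,h)$ be an oriented Riemannian $3$-manifold with a Weyl connection
$D^B=\nabla^h+\omega$. The star operator and cross product of $h$ are related
by $(*\alpha)(X,Y)=\alpha(X\times Y)$ for $1$-forms $\alpha$. A
\emph{congruence} is a foliation by oriented curves, and we identify it with
its unit tangent field $\chi$. As in~\cite{CP}, $\chi$ is differentiated as a
weightless vector field. This means that we keep only the part
of~\eqref{weyl} orthogonal to $\chi$:
\begin{equation}\label{Dchi}
D^B_X\chi=\nabla^h_X\chi+\omega(\chi)X-\ip{\chi,X}\omega.
\end{equation}

\begin{defn}
The congruence is \emph{geodesic} if $D^B_\chi\chi=0$, and \emph{shear-free}
if the endomorphism $D^B\chi$ of $\chi^\perp$ has no symmetric trace-free
part. Thus it has both properties if and only if
\begin{equation}\label{sfg}
D^B_X\chi=\tau\bigl(X-\ip{\chi,X}\chi\bigr)+\kappa\,\chi\times X
\end{equation}
for some functions $\tau$ and $\kappa$, called its \emph{divergence} and
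\emph{twist}.
\end{defn}

Complete $\chi$ locally to an oriented orthonormal frame $\chi,e_1,e_2$ and
put $Z=e_1-ie_2$. Then $\ip{Z,Z}=\ip{Z,\chi}=0$ and $\chi\times Z=iZ$.

\begin{prop}\label{cong}
The congruence $\chi$ is shear-free and geodesic if and only if
\begin{equation}\label{test3}
\ip{[\chi,Z],Z}=0=\ip{[\chi,Z],\chi}+\omega(Z).
\end{equation}
In that case
\begin{equation}\label{ext}
d\chi+\omega\wedge\chi=2\kappa\,{*\chi},\qquad
d{*\chi}+2\omega\wedge{*\chi}=2\tau\,\chi\wedge{*\chi}.
\end{equation}
\end{prop}
\begin{proof}
We have $[\chi,Z]=\nabla^h_\chi Z-\nabla^h_Z\chi$, and the inner products
among $\chi$ and $Z$ are constant. Hence, by~\eqref{Dchi},
\begin{align*}
\ip{[\chi,Z],Z}&=-\ip{\nabla^h_Z\chi,Z}=-\ip{D^B_Z\chi,Z},\\
\ip{[\chi,Z],\chi}+\omega(Z)&=-\ip{\nabla^h_\chi\chi,Z}+\omega(Z)
=-\ip{D^B_\chi\chi,Z}.
\end{align*}
A real endomorphism $S$ of $\chi^\perp$ has
$\ip{SZ,Z}=S_{11}-S_{22}-i(S_{12}+S_{21})$, so the first line vanishes exactly
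when $\chi$ is shear-free. The vector $D^B_\chi\chi$ is real and orthogonal to
$\chi$, so the second vanishes exactly when $\chi$ is geodesic.

The first equation of~\eqref{ext} equates the skew parts of~\eqref{Dchi}
and~\eqref{sfg}. Equating their traces gives
$\operatorname{div}\chi+2\omega(\chi)=2\tau$, and multiplying by
$\vol_h=\chi\wedge{*\chi}$ gives the second.
\end{proof}

\section{Complex structures and the Jones-Tod quotient}\label{quot}

Let $M$ be an oriented conformal $4$-manifold and $K$ a nowhere zero conformal
vector field, with orbit space $\pi\colon M\to B$. As in~\cite{CP} we take $B$
to be a manifold, which is always possible locally. Let $g$ be the metric in
the conformal class for which $|K|=1$, and put $\xi=\ip{K,\cdot}$. Evaluating
$\mathcal L_Kg=fg$ on $(K,K)$ shows that $f=0$. Thus $g=\xi^2+h$ for a metric
$h$ on $B$, where we omit pullbacks from the notation. Also
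$\iota_Kd\xi=\mathcal L_K\xi=0$, so $d\xi$ descends to $B$.

We orient $B$ so that the antiselfdual $2$-forms on $M$ are the forms
$\xi\wedge\alpha-{*\alpha}$ with $\alpha(K)=0$. Here and below, $*$ is the
star operator of $h$.

\begin{defn}\label{JTdef}
Let $\omega$ be the $1$-form on $B$ such that
\begin{equation}\label{omega}
d\xi=-{*\omega}.
\end{equation}
The \emph{Jones-Tod connection} on $B$ is $D^B=\nabla^h+\omega$. On $M$ we put
$D^{sd}=\nabla^g+\frac12\omega$.
\end{defn}

These are the connections of~\cite[\S4]{CP}. Indeed, the star operator $*_M$
used there interchanges $\xi\wedge\alpha$ and $*\alpha$, so~\eqref{omega}
agrees with the definition $\omega=-\iota_K{*_Md\xi}$ of that paper.

An orthogonal almost complex structure $J$ is \emph{antiselfdual} if its
K\"ahler form is, in which case
\begin{equation}\label{Omega}
\Omega=\xi\wedge\chi-{*\chi},
\end{equation}
where $\chi=\iota_K\Omega$ is the unit $1$-form dual to $JK$. We have
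$\mathcal L_KJ=0$ exactly when $\chi$ descends to $B$. Conversely, for any
congruence $\chi$ on $B$, the form~\eqref{Omega} is
$\xi\wedge\chi-e_1\wedge e_2$ in an orthonormal coframe, so it defines such a
$J$. Hence~\eqref{Omega} is a bijection between invariant antiselfdual almost
complex structures on $M$ and congruences on $B$.

\begin{thm}[\cite{CP}]\label{main}
Let $J$ be an invariant antiselfdual almost complex structure on $M$, and let
$\chi$ be the congruence on $B$ induced by $JK$. Then $J$ is integrable if and
only if $\chi$ is shear-free and geodesic for $D^B$. In that case $J$ has a
unique K\"ahler-Weyl connection, namely
\[
D=D^{sd}-\kappa\xi-\tau\chi,
\]
where $\tau$ and $\kappa$ are the divergence and twist of $\chi$.
\end{thm}
\begin{proof}
Write $\tilde X$ for the lift orthogonal to $K$ of a vector field $X$ on $B$.
By~\eqref{Omega}, $JK=\tilde\chi$ and $J\tilde e_1=-\tilde e_2$, so $T^{0,1}$
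is spanned by
\[
U=K+i\tilde\chi\qquad\text{and}\qquad V=\tilde Z.
\]
These fields project to $i\chi$ and $Z$, so $[U,V]$ projects to $i[\chi,Z]$.
Since $\xi(U)$ and $\xi(V)$ are constant, its vertical component is
$\xi([U,V])=-d\xi(U,V)=\omega(i\chi\times Z)=-\omega(Z)$. Thus
\begin{equation}\label{bracket}
[U,V]=i\,\widetilde{[\chi,Z]}-\omega(Z)K.
\end{equation}
Taking inner products with $V$ and $U$ gives
\[
\ip{[U,V],V}=i\ip{[\chi,Z],Z},\qquad
\ip{[U,V],U}=-\ip{[\chi,Z],\chi}-\omega(Z).
\]
So the conditions in~\eqref{test} and~\eqref{test3} are the same, and the
equivalence is proved.

Now suppose that they hold. By~\eqref{omega},
$d\xi\wedge\chi=-\omega\wedge{*\chi}$. Differentiating~\eqref{Omega} and
using~\eqref{ext}, we find
\begin{equation}\label{lee}
\begin{split}
d\Omega+\omega\wedge\Omega
&=-\xi\wedge(d\chi+\omega\wedge\chi)-(d{*\chi}+2\omega\wedge{*\chi})\\
&=-2(\kappa\xi+\tau\chi)\wedge{*\chi}
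=2(\kappa\xi+\tau\chi)\wedge\Omega.
\end{split}
\end{equation}
Hence Proposition~\ref{KW} applies with
$\gamma=\frac12\omega-\kappa\xi-\tau\chi$.
\end{proof}

\begin{rem}
For an arbitrary congruence, the two inner products above equal
$-i\ip{D^B_Z\chi,Z}$ and $\ip{D^B_\chi\chi,Z}$. So, up to constant factors,
the two complex components of the Nijenhuis tensor of $J$ are the shear and
the acceleration of $\chi$.
\end{rem}

\section{Conformal submersions}\label{subm}

The symmetry entered the two calculations only through the form of $d\xi$, and
so they adapt easily to the setting of~\cite{Calderbank}. Let
$\pi\colon M\to B$ be a conformal submersion from an oriented conformal
$4$-manifold to a conformal $3$-manifold, with connected oriented fibres.
Choose a metric $h$ in the conformal class of $B$, and let $g=\xi^2+h$ be the
metric in the class of $M$ which makes $\pi$ a Riemannian submersion. The unit
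vertical field $K$ dual to $\xi$ need no longer be conformal. With $B$
oriented as before, write
\[
d\xi=\xi\wedge a-{*b},\qquad a(K)=b(K)=0,
\]
and put $\omega=a+b$ and $D^{sd}=\nabla^g+\frac12(\omega+a)$. The minimal Weyl
derivative of~\cite{Calderbank} is $\nabla^g+a$, and the submersions called
\emph{selfdual} there are those for which $\omega$ descends to $B$.

\begin{thm}[{\cite[Theorem II]{Calderbank}}]
Suppose that $\omega$ descends to $B$, and put $D^B=\nabla^h+\omega$. Let
$\chi$ be a congruence on $B$ and define $J$ by~\eqref{Omega}. Then the
conclusions of Theorem~\textup{\ref{main}} hold.
\end{thm}
\begin{proof}
We still have $d\xi(U,V)=a(Z)-b(i\chi\times Z)=\omega(Z)$, so~\eqref{bracket}
and the equivalence are unchanged. This time
$d\xi\wedge\chi=-\omega\wedge{*\chi}-a\wedge\Omega$, so~\eqref{lee} holds with
$d\Omega+(\omega+a)\wedge\Omega$ on the left. Proposition~\ref{KW} applies
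with $\gamma=\frac12(\omega+a)-\kappa\xi-\tau\chi$.
\end{proof}

\section{Examples over $\R^3$ and $S^3$}\label{ex}

Each of the following well known K\"ahler metrics isolates one of the three
terms in $\gamma=\frac12\omega-\kappa\xi-\tau\chi$, and so provides a check on
its sign. Recall that $\nabla^g+df$ is the Levi-Civita connection of
$e^{2f}g$.

First let $h_0$ be the flat metric on an open subset of $\R^3$ and $W$ a
positive harmonic function. Take $h=W^2h_0$ and $d\xi={*_0dW}$, where $*_0$ is
the star operator of $h_0$. Then $\omega=-d\log W$, so $D^B$ is the flat
connection, and any family of parallel lines has $\tau=\kappa=0$. The
resulting complex structures are all parallel for $D^{sd}$, which is the
Levi-Civita connection of the Gibbons-Hawking metric
$Wh_0+W^{-1}\xi^2$~\cite{GH}.

Next let $M=\R\times(\R^3\smallsetminus0)$ with $\xi=dt$, so that $\omega=0$.
The radial congruence has $\tau=1/r$ and $\kappa=0$. Thus
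$D=\nabla^g-d\log r$, and the K\"ahler metric $r^{-2}g$ is the product of the
hyperbolic plane and the round $2$-sphere.

Finally let $M=\R\times S^3$, again with $\xi=dt$. A Hopf congruence with
$\nabla^h_X\chi=-\chi\times X$ has $\tau=0$ and $\kappa=-1$. Thus
$D=\nabla^g+dt$, and the K\"ahler metric $e^{2t}g$ is the flat metric on
$\R^4\smallsetminus0$.

\end{document}
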